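\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\begin{document}

\title[Integral unitary representations that are not of Arthur type]{Graded Hecke algebras and
integral unitary representations that are not of Arthur type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciubotaru conjectured that every unitary unipotent representation of a split adjoint $p$-adic group
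with integral infinitesimal character lies in an Arthur packet. This is known for odd orthogonal
groups, and for spherical representations in all types. We show that it is false for $E_7$ and $E_8$.

Each of these groups has two kinds of Iwahori-spherical counterexamples. For the first kind, no
Arthur parameter has the right infinitesimal character, so the weak form of the conjecture fails as
well. For the second kind such Arthur parameters exist, but none of their microlocal packets contains
the representation. The examples come from three long complementary series of graded Hecke algebras,
whose invariant inner products we compute by hand.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In Tadi\'c's classification \cite{Tad1}, the unitary dual of $GL_n$ over a $p$-adic field is built
from Speh representations, by unitary induction and complementary series. For other reductive groups,
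the role of the Speh representations should be played by the members of Arthur's packets \cite{Art}.
Complementary series depend on continuous parameters, so one may hope that an integrality condition on
the infinitesimal character removes them and leaves only representations of Arthur type. For classical
groups, conjectures of this kind were made by Tadi\'c \cite{Tad2} and by Hazeltine, Jiang, Liu, Lo and
Zhang \cite{HJLLZ}. Atobe and M\'inguez \cite{AtMi} proved that a representation of good parity of
$Sp_{2n}$ or split $SO_{2n+1}$ is unitary if and only if it is of Arthur type.

Ciubotaru \cite{Ciu} then proposed a version for all root systems. Let $G$ be a split simple adjoint
group over a $p$-adic field $F$ with residue field of order $q$, and let $G^\vee$ be its complex dual
group. An infinitesimal character $q^\lambda \in G^\vee$ is called integral if all roots take integer
values on $\lambda$. Arthur packets are understood in the microlocal sense of \cite{Vog,CFMMX}, which
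is available for exceptional groups.

\begin{conj} \textup{\cite[Conjectures 1.2 and 1.4]{Ciu}} \\
Let $\lambda$ be integral.
\begin{enumerate}[\textup{(}I\textup{)}]
\item An irreducible unipotent representation with infinitesimal character $q^\lambda$ is unitary if
and only if it lies in a microlocal Arthur packet.
\item \textup{(Weak form.)} Unitary unipotent representations with infinitesimal character $q^\lambda$
exist if and only if $2\lambda$ is the neutral element of an $\mathfrak{sl}_2$-triple in
$\mathrm{Lie}(G^\vee)$.
\end{enumerate}
\end{conj}

There is substantial evidence for this. The case of $SO_{2n+1}$ was completed by Lo \cite{Lo}.
Spherical representations were treated in all types by Ciubotaru and Harris \cite{CiHa}, and
\cite{Ciu} covers the $\lambda$ whose parabolic subalgebra has an abelian nilradical. Ciubotaru and
Okada \cite{CiOk} have computed the relevant packets for the exceptional groups, so (I) would
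determine the integral unipotent unitary dual of those groups.\\

\textbf{Main results}\\
We disprove both forms of the conjecture. The fundamental weights $\omega_i$ are numbered as in
\cite{Bou}.

\begin{thmintro}\label{thm:A}
(see Theorem \ref{thm:weak}) \\
Let $G$ be of type $E_7$ or $E_8$ and let $\lambda = \omega_3 + \omega_7$. Then $G(F)$ has an
irreducible unitary Iwahori-spherical representation with infinitesimal character $q^\lambda$, but
$2\lambda$ is not the neutral element of an $\mathfrak{sl}_2$-triple. In particular no Arthur
parameter has infinitesimal character $q^\lambda$.
\end{thmintro}

This does not depend on how Arthur packets are defined. One might try to save (I) by restricting it to
the infinitesimal characters of Arthur parameters. That version fails too.

\begin{thmintro}\label{thm:B}
(see Theorem \ref{thm:strong}) \\
Let $G$ be of type $E_7$ or $E_8$, and let $2\lambda$ be the neutral element for the even nilpotent
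orbit $A_4 + A_2$. Then $G(F)$ has an irreducible unitary Iwahori-spherical representation with
infinitesimal character $q^\lambda$ that lies in no microlocal Arthur packet.
\end{thmintro}

Apart from the infinitesimal character, the proof uses two properties of microlocal packets: a closure
relation for Langlands parameters, and compatibility with Aubert--Zelevinsky duality. It therefore
applies to any other construction of Arthur packets with these properties.

By the work of Barbasch and Moy \cite{BaMo1,BaMo2}, both theorems are statements about the graded
Hecke algebra $\HH$ of $G$. We induce from maximal parabolic subalgebras of $\HH$, starting from
unitary modules that remain irreducible on the Weyl group. Such one-$W$-type modules were classified in
\cite{BaMo3}, and their central characters were found in \cite{CiMo}. We construct the three that we
need directly. Let $X_\nu$ be the module induced from such a $\tau$, twisted by $\nu$ times the
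fundamental weight $\varpi$ that defines the parabolic subalgebra.

\begin{thmintro}\label{thm:C}
(see Theorems \ref{thm:heis} and \ref{thm:min}) \\
In each row of the table, and for $\nu \in \R$, the module $X_\nu$ is reducible if and only if $|\nu|$
appears in the last column. It is unitary if and only if $|\nu|$ is smaller than the first number in
that column.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|l}
\HH & \text{subalgebra} & \varpi & \dim \tau & \text{reducibility points} \\
\hline
E_7 & D_6 & \omega_1 & 5 & \frac52, \ \frac72 \\
E_8 & E_7 & \omega_8 & 15 & \frac52, \ \frac72, \ \frac{11}{2}, \ \frac{13}{2} \\
E_7 & E_6 & \omega_7 & 10 & 3
\end{array}
\]
\end{thmintro}

Each of these complementary series passes through two positive values of $\nu$ with integral central
character before it ends. The second value gives the counterexample. It is $\nu = 3/2$ in the first
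two rows, which yields Theorem \ref{thm:A}, and $\nu = 2$ in the last row, which leads to Theorem
\ref{thm:B}.

The proof of Theorem \ref{thm:C} adapts the spectrum generating operators of Branson, \'Olafsson and
\O rsted \cite{BOO} from real groups to graded Hecke algebras. The action of $\HH$ on $X_\nu$ is
expressed through commutators with one operator $D$, and the reducibility points are the gaps in the
spectrum of $D$. We find that spectrum from matrices of size at most three.\\

\textbf{Outlook}\\
Our examples refute one implication in (I). They have no bearing on the converse, that Arthur packets
consist of unitary representations, and we do not decide the conjecture for any group other than $E_7$
and $E_8$. All the examples lie in a complementary series or are obtained from one by unitary
induction. Hence we do not claim any conflict with the description of the full unitary dual proposed in
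\cite{HJLLZ}, which allows these operations. What they show is that, for $E_7$ and $E_8$,
complementary series are needed even at integral infinitesimal characters.\\

\textbf{Structure of the paper}\\
Section \ref{sec:gha} recalls graded Hecke algebras and reduces the unitarity of $X_\nu$ to a spectral
problem for $D$. That problem is solved in Section \ref{sec:series}, for the first two rows of the
table in Paragraph \ref{par:heis} and for the last row in Paragraph \ref{par:min}. In Section
\ref{sec:arthur} we compare the resulting unitary modules with Arthur packets.

\section{Graded Hecke algebras and unitary modules}
\label{sec:gha}

Let $R$ be a simply laced root system spanning a Euclidean space $V$, with $\ip{\alpha}{\alpha} = 2$
for all roots. Fix a base $\Delta = \{\alpha_i\}$, with positive roots $R^+$ and fundamental weights
$\omega_i$. Let $W$ be the Weyl group and write $s_i = s_{\alpha_i}$. The graded Hecke algebra
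$\HH = \HH (R)$ of \cite{Lus1} is the vector space $\C [W] \otimes S(V_\C)$, with both factors as
subalgebras and with
\begin{equation}\label{eq:cross}
s_\alpha \, \xi - s_\alpha (\xi) \, s_\alpha = \ip{\xi}{\alpha} \qquad \alpha \in \Delta, \ \xi \in V .
\end{equation}
Its centre is $S(V_\C)^W$. All our modules have finite dimension. We call $\mu \in V_\C$ a weight of a
module if there is a vector $v \neq 0$ with $\xi v = \ip{\xi}{\mu} v$ for all $\xi \in V$. The weights
of an irreducible module lie in one $W$-orbit, its central character.

Following \cite{Dri,BCT} we put
\[
t_\xi = \tfrac12 \sum\nolimits_{\beta \in R^+} \ip{\xi}{\beta} s_\beta
\qquad \text{and} \qquad \tilde \xi = \xi - t_\xi .
\]
As $s_\alpha$ permutes $R^+ \setminus \{\alpha\}$, we have
$s_\alpha t_\xi - t_{s_\alpha \xi} s_\alpha = \ip{\xi}{\alpha}$ for $\alpha \in \Delta$. Hence
\begin{equation}\label{eq:equiv}
w \tilde \xi w^{-1} = \widetilde{w \xi} \qquad w \in W, \ \xi \in V .
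\end{equation}
The algebra $\HH$ is generated by $W$ and the $\tilde \xi$. A module is \emph{unitary} if it has an
inner product for which $W$ acts by unitary operators and every $\tilde \xi$ with $\xi \in V$ is
skew-adjoint. This is unitarity for the $*$-operation of \cite{BaMo2}, given by $w^* = w^{-1}$ and
$\xi^* = -\xi + 2 t_\xi$.

By a \emph{one-$W$-type module} we mean an $\HH$-module which is irreducible for $W$ and on which all
$\tilde \xi$ act as zero. An irreducible $W$-representation extends to such a module precisely when
the operators $t_\xi$ commute on it.

For $J \subset \Delta$, let $R_J$ and $W_J$ be the corresponding root subsystem and parabolic subgroup.
Then $W_J$ and $V$ generate the subalgebra
\[
\HH_J = \HH (R_J) \otimes S \big( (R_J^\perp)_\C \big) \ \subset \ \HH .
\]
An $\HH (R_J)$-module $\tau$ and a vector $\eta \in R_J^\perp$ give an $\HH_J$-module $\tau (\eta)$, on
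which $\xi \in R_J^\perp$ acts as $\ip{\xi}{\eta}$. We write $\tilde \xi^J \in \HH_J$ for the analogue
of $\tilde \xi$, with the sum restricted to $R_J^+$. If $\tau$ is a one-$W$-type module, then
$\tilde \xi^J$ acts on $\tau (\eta)$ as the scalar $\ip{\xi}{\eta}$, for every $\xi \in V$.

\subsection{The link with $p$-adic groups} \
\label{par:padic}

Let $G$ be the split adjoint $F$-group with root system $R$. We identify $V_\C$ with a Cartan
subalgebra of $\mathfrak g^\vee = \mathrm{Lie}(G^\vee)$, and roots with coroots. Taking Iwahori-fixed
vectors \cite{Bor} and applying the reduction of \cite{Lus1} gives the bijection in the next theorem.
The statement about unitarity is due to Barbasch and Moy.

\begin{thm}\label{thm:BM}
\textup{\cite{BaMo1,BaMo2}} \\
Let $\lambda \in V$. There is a natural bijection between the irreducible Iwahori-spherical
$G(F)$-representations with infinitesimal character $q^\lambda$ and the irreducible $\HH$-modules with
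central character $W \lambda$. A representation is unitary if and only if its $\HH$-module is unitary.
\end{thm}

We will use the same symbol for a representation and its $\HH$-module.

\subsection{Induction from maximal parabolic subalgebras} \
\label{par:ind}

Let $\varpi$ be a fundamental weight, let $J$ be the set of simple roots orthogonal to it and put
$\Gamma = W \varpi$. Let $U$ be an $\HH_J$-module with a $W_J$-invariant inner product. Then
\[
X := \ind_{\HH_J}^{\HH} U = \C [W] \otimes_{\C [W_J]} U = \bigoplus\nolimits_{\gamma \in \Gamma} X_\gamma ,
\qquad X_{w \varpi} = w \otimes U .
\]
The inner product of $U$ extends to a $W$-invariant inner product $( \cdot , \cdot )$ on $X$ for which
the $X_\gamma$ are orthogonal. For $\xi \in V$ we define operators $m_\xi$ and $D$ on $X$ by
\begin{equation}\label{eq:D}
m_\xi \, x = \ip{\xi}{\gamma} x , \qquad
D x = \frac12 \sum_{\beta \in R, \, \ip{\beta}{\gamma} > 0} \frac{s_\beta x}{\ip{\beta}{\gamma}}
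\qquad (x \in X_\gamma) .
\end{equation}
Both depend only on the $W_J$-action on $U$, and $D$ commutes with $W$. Both are self-adjoint. For $D$
this follows from $\ip{-\beta}{s_\beta \gamma} = \ip{\beta}{\gamma}$.

\begin{lem}\label{lem:action}
The element $\tilde \xi$ acts on $X$ as $L_\xi - [D,m_\xi]$, where
\[
L_\xi (w \otimes u) = w \otimes \big( \widetilde{w^{-1} \xi} \big)^J u .
\]
In particular $X$ is unitary if $U$ is unitary.
\end{lem}
\begin{proof}
For $x \in X_\gamma$, the equality $\ip{\xi}{\gamma} - \ip{\xi}{s_\beta \gamma} =
\ip{\beta}{\gamma} \ip{\xi}{\beta}$ gives
\[
[D,m_\xi] \, x = \tfrac12 \sum\nolimits_{\ip{\beta}{\gamma} > 0} \ip{\xi}{\beta} s_\beta x .
\]
When $\gamma = \varpi$ the sum runs over $R^+ \setminus R_J^+$, so it equals
$(\tilde \xi^J - \tilde \xi) x$. That proves the formula on $X_\varpi$, and \eqref{eq:equiv} extends it
to $X$. The commutator of two self-adjoint operators is skew-adjoint, and $L_\xi$ is skew-adjoint if
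the inner product makes $U$ unitary.
\end{proof}

From now on $\tau$ is a one-$W$-type module of $\HH (R_J)$. For $\nu \in \R$ we put
\[
X_\nu = \ind_{\HH_J}^{\HH} \tau (\nu \varpi) .
\]
(A real subscript indicates this module, a subscript in $\Gamma$ indicates a summand of $X$.) If $\mu$
is a weight of $\tau$, the centre of $\HH$ acts on $X_\nu$ via $W (\mu + \nu \varpi)$. All the $X_\nu$
have the same underlying $W$-representation $X$, and by Lemma \ref{lem:action} $\tilde \xi$ acts as
\begin{equation}\label{eq:action}
\tilde \xi_\nu = \nu \, m_\xi - [D,m_\xi] .
\end{equation}
Let $d_0 < d_1 < \cdots < d_r$ be the eigenvalues of $D$. We write $X(i)$ for the eigenspaces, $P_i$
for the orthogonal projections onto them and $g_i = d_i - d_{i-1}$ for the gaps. We set
$X(-1) = X(r+1) = 0$.

\begin{prop}\label{prop:gaps}
Suppose that $D$ is the action of a central element of $\C [W]$, and that
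$m_\xi X(i) \subset X(i-1) \oplus X(i+1)$ for all $i$ and all $\xi \in V$.
\begin{enumerate}[\textup{(}a\textup{)}]
\item $X_\nu$ is irreducible if and only if $|\nu| \notin \{g_1, \ldots, g_r\}$. In that case
$X_\nu \cong X_{-\nu}$.
\item $X_\nu$ is unitary if and only if $|\nu| < \min_i g_i$.
\item For $\nu = -g_r$, all $\tilde \xi_\nu$ vanish on $X(r)$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:action}, the only blocks of $\tilde \xi_\nu$ that can be nonzero are
\begin{equation}\label{eq:blocks}
\begin{aligned}
P_i \, \tilde \xi_\nu P_{i-1} & = (\nu - g_i) \, P_i \, m_\xi P_{i-1} , \\
P_{i-1} \, \tilde \xi_\nu P_i & = (\nu + g_i) \, P_{i-1} \, m_\xi P_i .
\end{aligned}
\end{equation}
Part (c) follows at once.

The projections onto the $X_\gamma$ are polynomials in the $m_\xi$, and $\tau$ is irreducible for
$W_J$. Hence $W$ and the $m_\xi$ together act irreducibly on $X$. In particular, for each $i \geq 1$
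there is a $\xi$ with $P_i m_\xi P_{i-1} \neq 0$.

(a) The $P_i$ lie in the image of $\C [W]$. If $|\nu|$ is not a gap, \eqref{eq:blocks} shows that the
$m_\xi$ lie in the image of $\HH$, so $X_\nu$ is irreducible. If $\nu = g_i$ then
$\bigoplus_{j < i} X(j)$ is a submodule, and if $\nu = -g_i$ then $\bigoplus_{j \geq i} X(j)$ is a
submodule. When $|\nu|$ is not a gap we define the invertible operator
\begin{equation}\label{eq:A}
A_\nu = \sum_{i=0}^r c_i P_i , \qquad c_i = \prod_{j=1}^i \frac{g_j + \nu}{g_j - \nu} .
\end{equation}
It commutes with $W$. Since $c_i (g_i - \nu) = c_{i-1} (g_i + \nu)$, \eqref{eq:blocks} gives
$A_\nu \tilde \xi_\nu = \tilde \xi_{-\nu} A_\nu$.

(b) By \eqref{eq:action} the adjoint of $\tilde \xi_{-\nu}$ is $-\tilde \xi_\nu$. So $\tilde \xi_\nu$
is skew-adjoint for the $W$-invariant Hermitian form $(A_\nu x, y)$. If $|\nu| < \min_i g_i$, all $c_i$
are positive and this form is positive definite.

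Conversely, suppose that some inner product makes $X_\nu$ unitary. The $P_i$ are sums of $W$-isotypic
projections, so they are self-adjoint for it. Hence each operator in \eqref{eq:blocks} is minus the
adjoint of the other. Choose $\xi$ with $P_i m_\xi P_{i-1} \neq 0$. Then at least one of the two
operators is nonzero, so their product has negative trace. That trace is $\nu^2 - g_i^2$ times the
positive number $\mathrm{tr} (P_{i-1} m_\xi P_i m_\xi P_{i-1})$. Thus $|\nu| < g_i$.
\end{proof}

In our examples $\Gamma = -\Gamma$, and $D$ is a combination of an involution and the operator
\[
T x = \sum\nolimits_{\beta \in R, \, \ip{\beta}{\gamma} = 1} s_\beta x \qquad (x \in X_\gamma) .
\]
Like $D$, it is self-adjoint and commutes with $W$. The next lemma will be used to verify the second
hypothesis of Proposition \ref{prop:gaps}.

\begin{lem}\label{lem:link}
Let $\epsilon$ be a self-adjoint involution of $X$ which commutes with $T$ and maps each $X_\gamma$ to
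$X_{-\gamma}$. Let $X^\pm$ be its eigenspaces and assume $c := \ip{\varpi}{\varpi} > 1$.
\begin{enumerate}[\textup{(}a\textup{)}]
\item $m_\xi X^\pm \subset X^\mp$ for all $\xi \in V$.
\item Suppose that $T$ has exactly two eigenvalues $t, t'$ on $X^+$. If $x \in X^-$ satisfies
$T x = \frac{c \, t'}{c-1} x$, then $m_\xi x$ is orthogonal to the $t$-eigenspace of $T$ in $X^+$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $m_\xi$ anticommutes with $\epsilon$. The projection onto the eigenspace in (b)
is $P = (1 + \epsilon)(T - t') / (2t - 2t')$. Let $\xi$ run through an orthonormal basis of $V$. The
map $B \mapsto \sum_\xi m_\xi B m_\xi$ multiplies the block $X_\gamma \to X_{\gamma'}$ of an operator
$B$ by $\ip{\gamma}{\gamma'}$. For the blocks of $T$ this factor is $c-1$. Therefore
\[
\sum\nolimits_\xi m_\xi P m_\xi = (1 - \epsilon) \big( (c-1) T - c \, t' \big) / (2t - 2t') .
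\]
This operator kills $x$, so $\sum_\xi \| P m_\xi x \|^2 = 0$.
\end{proof}

We write $Z = \sum_{\beta \in R^+} s_\beta$, a central element of $\C [W]$. Its eigenvalues on any
$W$-representation are integers, because they are algebraic integers and the characters of $W$ are
rational.

\section{Three complementary series}
\label{sec:series}

We use the coordinates of \cite{Bou}. The simple roots of $E_8$ in $\R^8$ are
\[
\alpha_1 = \tfrac12 (1,-1,-1,-1,-1,-1,-1,1), \quad \alpha_2 = e_1 + e_2, \quad
\alpha_i = e_{i-1} - e_{i-2} \ \ (3 \leq i \leq 8) .
\]
The highest root is $e_7 + e_8$, and the roots orthogonal to it form $E_7$. The highest root of $E_7$
is $e_8 - e_7$. The roots of $E_7$ orthogonal to that form $D_6$, with positive roots $e_i \pm e_j$
for $1 \leq j < i \leq 6$.

\subsection{Products of orthogonal roots} \
\label{par:frames}

Let $R$ be $D_6$, $E_7$ or $E_8$, of rank $n$. A \emph{frame} is a set of $n$ mutually orthogonal
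roots. Let $\cP (R) \subset S(V_\C)$ be the span of the products $\prod_{\beta \in \cF} \beta$, where
$\cF$ runs through the frames.

Up to signs, the frames of $D_6$ correspond to the partitions of $\{1,\ldots,6\}$ into pairs, so they
form one $W$-orbit. The same then holds for $E_7$ and $E_8$, since $W$ is transitive on the roots. By a
theorem of Macdonald \cite{Mac}, the product of the positive roots of any root subsystem generates an
irreducible $W$-representation. So $\cP (R)$ is irreducible. Its dimension is 5 for $D_6$ and 15 for
$E_7$, although the proofs do not use that. These representations are studied in \cite{GrXu}, where
the three-term relation in the next lemma can also be found.

Fix a frame $\cF = \{\beta_1, \ldots, \beta_n\}$ and put $p = \beta_1 \cdots \beta_n$. A root
$\gamma \notin \pm \cF$ has inner products $0$ or $\pm 1$ with the $\beta_i$, so
\[
\gamma = \tfrac12 \sum\nolimits_{i \in B} \eta_i \beta_i \qquad \text{with } |B| = 4, \ \eta_i = \pm 1 .
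\]
We call $B$ the \emph{support} of $\gamma$ and $\prod_{i \in B} \eta_i$ its \emph{parity}. All 16
choices of signs give roots.

\begin{lem}\label{lem:three}
\begin{enumerate}[\textup{(}a\textup{)}]
\item If $\gamma, \gamma' \notin \pm \cF$ have the same support and opposite parities, then
$s_\gamma p + s_{\gamma'} p = p$.
\item For every root $\gamma$, $(1 - s_\gamma) p$ is a nonzero multiple of the product over a frame
that contains $\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Write $y_i = \eta_i \beta_i$ for $i \in B$. The reflection $s_\gamma$ sends $y_i$ to
$y_i - \gamma$ and fixes $\beta_j$ for $j \notin B$. Expanding the product gives
\[
\prod_{i \in B} (y_i - \gamma) = \frac12 \prod_{i \in B} y_i +
\frac{1}{16} \Big( 2 \sum_{i < j} y_i^2 y_j^2 - \sum_i y_i^4 \Big) .
\]
The last term does not depend on the signs $\eta_i$. Hence $s_\gamma p = p/2 \pm p_B$, where $p_B$
depends only on $B$ and the sign is the parity of $\gamma$.

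(b) For $\gamma \in \pm \cF$ we get $2p$. Otherwise take $\gamma' = \gamma - y_i$ with $i \in B$. By
(a), $(1 - s_\gamma) p = s_{\gamma'} p$, and $s_{\gamma'} y_i = \gamma$.
\end{proof}

\begin{lem}\label{lem:D6}
$\cP (D_6)$ extends to a one-$W$-type module of $\HH (D_6)$, and
$\mu_6 := (0,1,2,-1,0,1,0,0)$ is one of its weights.
\end{lem}
\begin{proof}
The space $\cP (D_6)$ is spanned by the $S_6$-orbit of $(e_1^2 - e_2^2)(e_3^2 - e_4^2)(e_5^2 - e_6^2)$.
So it is the Specht module of shape $(3,3)$, and both $s_{e_i + e_j}$ and $s_{e_i - e_j}$ act on it as
the transposition $(i \, j)$. Consequently $t_{e_i}$ acts as the Jucys--Murphy element
$\sum_{j < i} (i \, j)$. These elements commute, and their joint eigenvalues are the content vectors of
the standard tableaux of shape $(3,3)$, see \cite{OkVe}. Filling the shape row by row gives $\mu_6$.
\end{proof}

\subsection{The series attached to the highest root} \
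\label{par:heis}

Let $R$ be $E_7$ or $E_8$ and let $\varpi = \theta$ be its highest root. Then $\Gamma = R$, and $R_J$
is $D_6$ or $E_7$. We take $\tau = \cP (R_J)$, at first only as a $W_J$-representation.

Let $\cP_\gamma \subset \cP (R)$ be the span of the products over the frames that contain $\gamma$.
Then $\cP_\theta = \theta \cdot \cP (R_J)$ is isomorphic to $\tau$. So we may identify
\[
X = \{ f : R \to \cP (R) \mid f (\gamma) \in \cP_\gamma \text{ for all } \gamma \} ,
\qquad (w f)(\gamma) = w \big( f (w^{-1} \gamma) \big) .
\]
Call two roots \emph{neighbours} if their inner product is 1. Let $\epsilon$ be the operator that acts
on $X_\gamma$ as $s_\gamma$. Since $s_\gamma = -1$ on $\cP_\gamma$, we have
\[
(\epsilon f)(\gamma) = - f(-\gamma) , \qquad
(T f)(\gamma) = \sum\nolimits_{\gamma' \text{ neighbour of } \gamma} s_{\gamma - \gamma'} f (\gamma') .
\]
Up to sign, $\epsilon$ is the action of $-1 \in W$. Further $Z$ acts on $X$ as $z + T + \epsilon$,
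where $z$ is the scalar by which the sum of the reflections in $W_J$ acts on $\tau$. Hence
\begin{equation}\label{eq:Dheis}
D = T/2 + \epsilon / 4
\end{equation}
is the action of a central element of $\C [W]$.

\begin{prop}\label{prop:spec}
The eigenvalues of $T$ on the eigenspaces $X^\pm$ of $\epsilon$ are as follows.
\[
\begin{array}{c|c|c}
R & X^+ & X^- \\
\hline
E_7 & -4, \ 8 & -8, \ 2, \ 16 \\
E_8 & -4, \ 14 & -8, \ 4, \ 28
\end{array}
\]
For every $p \in \cP (R)$, the function $\gamma \mapsto (1 - s_\gamma) p$ lies in the eigenspace of the
largest eigenvalue.
\end{prop}
\begin{proof}
We call $\ip{\gamma}{\theta}$ the \emph{level} of $\gamma$, and we begin by counting neighbours. Each
root has $k$ neighbours, where $k = 32$ for $E_7$ and $k = 56$ for $E_8$. The involution
$\gamma' \mapsto \gamma - \gamma'$ permutes the neighbours of $\gamma$. It follows that a root of level
1 has one neighbour at each of the levels $2, -1$, and $k/2 - 1$ neighbours at each of the levels
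$1, 0$. The roots of level 0 form the single $W_J$-orbit $R_J$. Each of them has some number $l$ of
neighbours at each of the levels $\pm 1$, and $k - 2l$ at level 0. Counting pairs gives
$l \, |R_J| = k (k/2 - 1)$. So $l = 8$ for $E_7$ and $l = 12$ for $E_8$.

Choose a frame $\cF$ with $\beta_1 = \theta$, and let $p$ be its product. For a vector
$\phi = (\phi_{-2}, \ldots, \phi_2) \in \C^5$ we define
\[
f_\phi (\gamma) = \phi_{\ip{\gamma}{\theta}} \, (1 - s_\gamma) p .
\]
By Lemma \ref{lem:three}.b, $\phi \mapsto f_\phi$ is an injection $\C^5 \to X$. As
$s_{\gamma - \gamma'}$ exchanges the neighbours $\gamma$ and $\gamma'$,
\begin{equation}\label{eq:Tf}
(T f_\phi)(\gamma) = \sum\nolimits_{\gamma'} \phi_{\ip{\gamma'}{\theta}} \,
(1 - s_\gamma) \, s_{\gamma - \gamma'} \, p .
\end{equation}
We claim that the sum does not change if $s_{\gamma - \gamma'}$ is replaced by a suitable number
$c(\gamma,\gamma')$. Write $\beta = \gamma - \gamma'$. There are four cases.
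\begin{enumerate}[(i)]
\item $\gamma \in \pm \cF$. Then $\beta$ and $s_\gamma \beta$ have the same support and opposite
parities. So $(1 - s_\gamma) s_\beta p = s_\beta p + s_{s_\gamma \beta} \, p = p$, while
$(1 - s_\gamma) p = 2p$. We take $c = 1/2$.
\item $\gamma \notin \pm \cF$ and $\gamma' \in \pm \cF$. Then $\beta$ has the same support as $\gamma$
and the opposite parity. So $s_\beta p = (1 - s_\gamma) p$, and we take $c = 2$.
\item $\gamma, \gamma' \notin \pm \cF$ have the same support. They differ in one sign, so
$\beta \in \pm \cF$ and $s_\beta p = -p$. We take $c = -1$.
\item $\gamma, \gamma' \notin \pm \cF$ have supports $B \neq B'$. Then $|B \cap B'| = 2$. For each such
$B'$ fix an index $j \in B' \setminus B$ with $j \neq 1$, and pair $\gamma'$ with
$s_{\beta_j} \gamma'$. That is another neighbour of $\gamma$, with the same level as $\gamma'$. The two
resulting roots $\beta$ have the same support and opposite parities. By Lemma \ref{lem:three}.a we may
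take $c = 1/2$ for both.
\end{enumerate}
A root $\gamma \notin \pm \cF$ has four neighbours of type (ii) and four of type (iii). If $\gamma$ has
level 1, their levels are $2,0,0,0$ and $-1,1,1,1$ respectively. If $\gamma$ has level 0, all eight have
level 0, and their coefficients have average $1/2$. With the neighbour counts we obtain
$T f_\phi = f_{\phi'}$, where
\begin{align*}
\phi'_{\pm 2} & = \tfrac{k}{2} \, \phi_{\pm 1} , \\
\phi'_{\pm 1} & = 2 \phi_{\pm 2} + \big( \tfrac{k}{4} - 5 \big) \phi_{\pm 1} +
\big( \tfrac{k}{4} + 4 \big) \phi_0 - \phi_{\mp 1} , \\
\phi'_0 & = \tfrac{l}{2} (\phi_1 + \phi_{-1}) + \big( \tfrac{k}{2} - l \big) \phi_0 .
\end{align*}
If $\phi$ is odd, then $f_\phi \in X^+$. In the coordinates $(\phi_2,\phi_1)$ the operator $T$ has the
matrix
\[
\begin{pmatrix} 0 & k/2 \\ 2 & k/4 - 4 \end{pmatrix} ,
\]
with eigenvalues $-4$ and $k/4$. If $\phi$ is even, then $f_\phi \in X^-$. In the coordinates
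$(\phi_2,\phi_1,\phi_0)$ we get
\[
\begin{pmatrix} 0 & 16 & 0 \\ 2 & 2 & 12 \\ 0 & 8 & 8 \end{pmatrix} \ \text{for } E_7 , \qquad
\begin{pmatrix} 0 & 28 & 0 \\ 2 & 8 & 18 \\ 0 & 12 & 16 \end{pmatrix} \ \text{for } E_8 .
\]
The characteristic polynomials are $(x+8)(x-2)(x-16)$ and $(x+8)(x-4)(x-28)$.

So all the listed eigenvalues occur. If $\phi$ is supported at 2, then $f_\phi \in X_\theta$, and this
vector generates $X$ as a $W$-representation. Since $T$ and $\epsilon$ commute with $W$, there are no
other eigenvalues. Finally, a constant $\phi$ is an eigenvector for the largest eigenvalue $k/2$. That
gives the last statement for our $p$, and by $W$-equivariance for all of $\cP (R)$.
\end{proof}

\begin{thm}\label{thm:heis}
\begin{enumerate}[\textup{(}a\textup{)}]
\item Let $R = E_7$ and $\tau = \cP (D_6)$. Then $X_\nu$ is reducible if and only if
$|\nu| \in \{\frac52, \frac72\}$, and unitary if and only if $|\nu| < \frac52$.
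\item $\cP (E_7)$ extends to a one-$W$-type module of $\HH (E_7)$. Its central character is the orbit
of $\mu_7 := \mu_6 - \frac72 (e_8 - e_7)$.
\item Let $R = E_8$ and $\tau = \cP (E_7)$. Then $X_\nu$ is reducible if and only if
$|\nu| \in \{\frac52, \frac72, \frac{11}{2}, \frac{13}{2}\}$, and unitary if and only if
$|\nu| < \frac52$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:Dheis} and Proposition \ref{prop:spec}, $D$ has five eigenspaces:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|ccccc}
& & X(0) & X(1) & X(2) & X(3) & X(4) \\
\hline
& \epsilon & -1 & 1 & -1 & 1 & -1 \\
\hline
E_7 & T & -8 & -4 & 2 & 8 & 16 \\
& 4D & -17 & -7 & 3 & 17 & 31 \\
\hline
E_8 & T & -8 & -4 & 4 & 14 & 28 \\
& 4D & -17 & -7 & 7 & 29 & 55
\end{array}
\]
The gaps are $\frac52, \frac52, \frac72, \frac72$ for $E_7$ and
$\frac52, \frac72, \frac{11}{2}, \frac{13}{2}$ for $E_8$. By Lemma \ref{lem:link}.a,
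$P_i m_\xi P_j = 0$ when $i - j$ is even. Lemma \ref{lem:link}.b, with $c = 2$, shows that
$P_3 m_\xi P_0 = 0$ and $P_1 m_\xi P_4 = 0$. Taking adjoints as well, we see that $m_\xi$ only connects
consecutive eigenspaces. So the hypotheses of Proposition \ref{prop:gaps} on $D$ hold in both cases.

Part (a) now follows from Lemma \ref{lem:D6}. For $R = E_7$, the last statement of Proposition
\ref{prop:spec} embeds the $W$-representation $\cP (E_7)$ in $X(4)$. By Proposition \ref{prop:gaps}.c
its image is an $\HH$-submodule of $X_{-7/2}$ on which all $\tilde \xi$ vanish. That proves (b). Given
(b), Proposition \ref{prop:gaps} applies to $E_8$ and yields (c).
\end{proof}

\subsection{The series attached to the minuscule weight of $E_7$} \
\label{par:min}

We first construct a module of $\HH (E_6)$ with one-dimensional weight spaces, as in \cite{KrRa}.
Put $\mu_* = \alpha_2 + \alpha_3 + \alpha_5 + 3 \alpha_4$, and let $S$ consist of $\pm \mu_*$ and the
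eight vertices $\eta_2 \alpha_2 + \eta_3 \alpha_3 + \eta_5 \alpha_5$ of a cube, where $\eta_i = \pm 1$.
The inner products $\mu (i) = \ip{\mu}{\alpha_i}$ for $i = 1, \ldots, 6$ are
\[
\pm (-1,-1,-1,3,-1,-1) \qquad \text{and} \qquad
(-\eta_3, \, 2 \eta_2, \, 2 \eta_3, \, -\eta_2 - \eta_3 - \eta_5, \, 2 \eta_5, \, -\eta_5) .
\]
We read off that $\mu (i) \neq 0$, that $\mu (i) + \mu (j) \neq 0$ for adjacent nodes $i,j$, and that
$s_i \mu \in S$ whenever $\mu (i) \neq \pm 1$. Join $\mu$ and $s_i \mu$ in the latter case. This gives
the edges of the cube, together with two edges labelled $s_4$, from $\pm \mu_*$ to
$\pm (\alpha_2 + \alpha_3 + \alpha_5)$.

Let $\tau$ be the space with orthonormal basis $\{v_\mu : \mu \in S\}$, and define
\begin{equation}\label{eq:young}
\xi \, v_\mu = \ip{\xi}{\mu} v_\mu , \qquad
s_i \, v_\mu = \mu (i)^{-1} v_\mu + \sqrt{1 - \mu (i)^{-2}} \; v_{s_i \mu} .
\end{equation}
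The last term is zero when $\mu (i) = \pm 1$.

\begin{lem}\label{lem:E6}
The formulas \eqref{eq:young} make $\tau$ a one-$W$-type module of $\HH (E_6)$. As a representation of
the Weyl group it is isomorphic to $\tau \otimes \sgn$, and it is irreducible for each of the subgroups
$\langle s_1, \ldots, s_5 \rangle$ and $\langle s_2, \ldots, s_6 \rangle$.
\end{lem}
\begin{proof}
It is immediate that the $s_i$ are unitary involutions which satisfy \eqref{eq:cross}, and that they
commute for non-adjacent nodes. For adjacent $i,j$ the integers $0$, $\mu (i)$ and $\mu (i) + \mu (j)$
are distinct, so they form the content vector of a standard skew tableau with three boxes. On the span
of the corresponding basis vectors, \eqref{eq:young} is Young's orthogonal form for that skew shape.
Hence the braid relation holds, and $\tau$ is an $\HH (E_6)$-module.

The graph on $S$ is bipartite. Choose signs $c (\mu)$ that alternate along its edges. Then
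$v_\mu \mapsto c (\mu) v_{-\mu}$ anticommutes with all $s_i$, so $\tau \cong \tau \otimes \sgn$. In
particular every reflection has trace zero.

Let $W' = \langle s_2, \ldots, s_6 \rangle$ and consider its subgroup
$\langle s_2 \rangle \times \langle s_3 \rangle \times \langle s_5, s_6 \rangle$. The vertices of the
cube span $\C^2 \otimes \C^2 \otimes \C^2$, and the three factors of the subgroup act on the three
tensor factors. The first two act by reflections for which the basis vectors are not eigenvectors. The
third acts irreducibly. So $\tau$ is the sum of six pairwise inequivalent irreducible representations
of this subgroup: four planes and the two lines $\C v_{\pm \mu_*}$. Each of the vectors
$s_4 v_{\pm \mu_*}$ has a nonzero component in all four planes. Hence, in a $W'$-stable orthogonal
decomposition of $\tau$, all six pieces lie in the same summand. Thus $\tau$ is irreducible for $W'$.
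The diagram automorphism preserves $S$, so the same holds for $\langle s_1, \ldots, s_5 \rangle$.

Let $\xi$ be the first fundamental weight of $E_6$. It is orthogonal to $S$, so it acts as zero. The
element $t_\xi$ commutes with $W'$ and has trace zero, so it also acts as zero. Hence $\tilde \xi$
vanishes on $\tau$. The Weyl group orbit of $\xi$ spans the space, and \eqref{eq:equiv} finishes the
proof.
\end{proof}

\begin{thm}\label{thm:min}
Let $R = E_7$ and $\varpi = \omega_7$, and let $\tau$ be as in Lemma \ref{lem:E6}. Then $X_\nu$ is
reducible if and only if $|\nu| = 3$, and unitary if and only if $|\nu| < 3$. For $|\nu| \neq 3$ we
have $X_\nu \cong X_{-\nu}$.
\end{thm}
\begin{proof}
The weight $\varpi$ is minuscule, so $D = T/2$. The sum of the reflections in $W_J$ acts on $\tau$ as a
scalar with trace zero, so $T$ is the action of $Z$. Let $\kappa$ be the action of $-1 \in W$.

The set $\Gamma$ has 56 elements. It is the union of the four $W_J$-orbits of $\varpi$, $s_7 \varpi$,
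$-s_7 \varpi$ and $-\varpi$. They have sizes $1, 27, 27, 1$, and their inner products with $\varpi$ are
$\frac32, \frac12, -\frac12, -\frac32$. A $W$-endomorphism of $X$ is determined by its four blocks
from $X_\varpi$ to $X_{\pm \varpi}$ and $X_{\pm s_7 \varpi}$. Each block commutes with
$\langle s_1, \ldots, s_5 \rangle$, so by Lemma \ref{lem:E6} it is unique up to a scalar. Each of the
operators $1, T, \kappa T, \kappa$ has exactly one nonzero block among these four, and that block is an
isometry. Hence they form a basis of $\mathrm{End}_W (X)$.

The block $X_\varpi \to X_\gamma$ of $T^2$ is a sum of isometries, one for each $\gamma' \in \Gamma$
with $\ip{\gamma'}{\varpi} = \ip{\gamma'}{\gamma} = \frac12$. For $\gamma = \varpi$ we get 27 copies of
the identity, for $\gamma = -s_7 \varpi$ there are 10 terms, and for $\gamma = -\varpi$ there are none.
Therefore
\[
T^2 = 27 + b \, T + a \, \kappa T \qquad \text{with } |a| \leq 10 .
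\]
Since $\tau \cong \tau \otimes \sgn$, also $X \cong X \otimes \sgn$. So some invertible operator
anticommutes with both $T$ and $\kappa$, which forces $b = 0$.

On each eigenspace of $\kappa$ the operator $T$ is not a scalar, because $1, T, \kappa T, \kappa$ are
linearly independent. So both roots of $x^2 \mp a x - 27$ are eigenvalues of $Z$, and hence integers.
Two integers with product $-27$ have sum $\pm 6$ or $\pm 26$. Thus $a = \pm 6$. For the appropriate
choice $\epsilon = \pm \kappa$ we get $T^2 = 27 + 6 \epsilon T$, and $D$ has four eigenspaces:
\[
\begin{array}{c|cccc}
& X(0) & X(1) & X(2) & X(3) \\
\hline
\epsilon & -1 & 1 & -1 & 1 \\
T = 2D & -9 & -3 & 3 & 9
\end{array}
\]
Lemma \ref{lem:link}, with $c = 3/2$, $t = 9$ and $t' = -3$, shows that $m_\xi$ only connects
consecutive eigenspaces. All gaps equal 3, and we conclude with Proposition \ref{prop:gaps}.
\end{proof}

\section{Comparison with Arthur packets}
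\label{sec:arthur}

In this section $G$ is split adjoint of type $E_7$ or $E_8$. An Arthur parameter is a homomorphism
\[
\psi : W_F \times SL_2 (\C) \times SL_2 (\C) \to G^\vee
\]
which is continuous and bounded on the Weil group $W_F$ and algebraic on the other two factors. These
factors give commuting $\mathfrak{sl}_2$-triples $(e_L,h_L,f_L)$ and $(e_A,h_A,f_A)$, possibly zero.
All members of the packet of $\psi$ have the infinitesimal parameter
$w \mapsto \psi (w,1,1) \, |w|^{(h_L + h_A)/2}$.

Suppose that this packet contains an Iwahori-spherical representation with infinitesimal character
$q^\lambda$, where $\lambda \in V$. By the uniqueness of the polar decomposition, $\psi$ is trivial on
$W_F$, and after conjugation
\begin{equation}\label{eq:sum}
2 \lambda = h_L + h_A .
\end{equation}
In particular $2 \lambda$ is the neutral element of the sum of the two triples.

\subsection{Infinitesimal characters without Arthur parameters} \
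\label{par:weak}

\begin{thm}\label{thm:weak}
Let $\pi$ be the module $X_{3/2}$ from Theorem \ref{thm:heis}.a (for $E_7$) or from Theorem
\ref{thm:heis}.c (for $E_8$). It corresponds to an irreducible unitary $G(F)$-representation with
infinitesimal character $q^\lambda$, where $\lambda = \omega_3 + \omega_7$. The element $2 \lambda$ is
not the neutral element of an $\mathfrak{sl}_2$-triple, and $\pi$ lies in no Arthur packet.
\end{thm}
\begin{proof}
Irreducibility and unitarity follow from Theorems \ref{thm:heis} and \ref{thm:BM}.

For $E_7$ the central character is represented by $\mu_6 + \frac32 (e_8 - e_7)$. That is
$W(D_6)$-conjugate to $(0,0,1,1,1,2,-\frac32,\frac32)$, which has inner product $-1$ with $\alpha_1$.
Applying $s_1$ and then $s_3$ gives
\[
\big( -\tfrac12, \tfrac12, \tfrac12, \tfrac12, \tfrac12, \tfrac32, -2, 2 \big) = \omega_3 + \omega_7 .
\]
For $E_8$ it is represented by $\mu_7 + \frac32 (e_7 + e_8) = (0,1,2,-1,0,1,5,-2)$. That is
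$W(D_8)$-conjugate to $(0,0,1,1,1,2,2,5)$, which again has inner product $-1$ with $\alpha_1$. Applying
$s_1$ and then $s_3$ gives
\[
\big( -\tfrac12, \tfrac12, \tfrac12, \tfrac12, \tfrac12, \tfrac32, \tfrac32, \tfrac{11}{2} \big)
= \omega_3 + \omega_7 .
\]
The dominant neutral elements are listed in the tables of weighted Dynkin diagrams
\cite[\S 8.4]{CoMc}. Those of the form $2 \omega_i + 2 \omega_j$ with $i < j$ have
\[
\begin{array}{ll}
(i,j) = (1,3), (1,5), (1,6), (1,7), (3,6), (4,6), (4,7) & \text{for } E_7 , \\
(i,j) = (1,6), (1,7), (1,8), (2,8), (4,7), (4,8), (5,8), (7,8) & \text{for } E_8 .
\end{array}
\]
The pair $(3,7)$ does not occur. By \eqref{eq:sum}, no Arthur packet contains $\pi$.
\end{proof}

The last step can also be checked from the length of $\lambda$ alone. A triple with neutral element
$2 \lambda$ would have Dynkin index $2 \ip{\lambda}{\lambda}$, which is 23 for $E_7$ and 72 for $E_8$.
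These indices do not occur in the tables of \cite{Dyn}.

\subsection{Exponents of representations in Arthur packets} \
\label{par:strong}

Let $\pi$ be an irreducible $\HH$-module with central character $W \lambda$, where $\lambda \in V$. Its
Kazhdan--Lusztig parameter \cite{KaLu} contains a nilpotent element $e_\pi \in \mathfrak g^\vee$ with
$[\lambda, e_\pi] = e_\pi$. Let $h_\pi \in V$ be conjugate to the neutral element of a triple for
$e_\pi$. The Langlands classification \cite{Eve} realizes $\pi$ as a quotient of
$\ind_{\HH_J}^{\HH} \sigma (\eta_\pi)$, for some $J \subset \Delta$ and a dominant
$\eta_\pi \in R_J^\perp$. Here $\sigma$ is irreducible and tempered, which means that its weights are
linear combinations of $J$ with coefficients $\leq 0$. The two classifications are compatible
\cite{KaLu,Lus2}: the central character of $\sigma$ is conjugate to $h_\pi / 2$. In particular
\begin{equation}\label{eq:pyth}
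|\eta_\pi|^2 = |\lambda|^2 - |h_\pi / 2|^2 .
\end{equation}
Let $\hat \pi$ be the Aubert--Zelevinsky dual of $\pi$. Since $-1 \in W$, it is the twist of $\pi$ by
the automorphism $w \mapsto \sgn (w) w$, $\xi \mapsto -\xi$ of $\HH$, see \cite{AnOk}. So the weights
of $\hat \pi$ are the negatives of those of $\pi$.

Let $\Pi_\psi$ be the microlocal packet of $\psi$, and let $\psi^t$ be obtained from $\psi$ by
exchanging the two factors $SL_2 (\C)$. For $\pi \in \Pi_\psi$ we use two facts.
\begin{itemize}
\item[(P1)] $e_L$ lies in the closure of the $G^\vee$-orbit of $e_\pi$.
\item[(P2)] $\hat \pi \in \Pi_{\psi^t}$.
\end{itemize}
By definition $\pi \in \Pi_\psi$ means that the conormal bundle of the $Z_{G^\vee}(\lambda)$-orbit of
$e_L$ occurs in the characteristic cycle of the perverse sheaf of $\pi$. Then $e_L$ lies in the support
of that sheaf, which gives (P1). Property (P2) is proved for all unipotent Arthur parameters of split
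adjoint groups in \cite[Theorem D]{AnOk}, building on \cite{EvMi}.

We turn these facts into a condition on weights. A comparison of the lengths of neutral elements also
underlies the rigidity theorem of \cite{CiOk}.

\begin{prop}\label{prop:bound}
Suppose that $\pi$ lies in a microlocal Arthur packet, and that both $\mu$ and $-\mu$ are weights of
$\pi$. Then
\[
2 \ip{\mu}{y}^2 \leq |\lambda|^2 \, |y|^2 \qquad \text{for all dominant } y \in V .
\]
\end{prop}
\begin{proof}
Every weight of $\ind_{\HH_J}^{\HH} \sigma (\eta_\pi)$ has the form $w (\mu' + \eta_\pi)$, where $\mu'$
is a weight of $\sigma$ and $w (J) \subset R^+$, see \cite{BaMo2,KrRa}. As $\sigma$ is tempered,
$\ip{w \mu'}{y} \leq 0$. So every weight of $\pi$ has inner product at most $|\eta_\pi| \, |y|$ with
$y$. The same applies to $\hat \pi$, and $\pm \mu$ are weights of both modules. Hence
\begin{equation}\label{eq:two}
2 \ip{\mu}{y}^2 \leq \big( |\eta_\pi|^2 + |\eta_{\hat \pi}|^2 \big) \, |y|^2 .
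\end{equation}
Let $\pi \in \Pi_\psi$. By (P1), the Jordan type of $\mathrm{ad}(e_L)$ is dominated by that of
$\mathrm{ad}(e_\pi)$. For a neutral element $h$, a Jordan block of size $m$ contributes $(m^3 - m)/3$
to the trace of $\mathrm{ad}(h)^2$. That is a convex function of $m \geq 0$, so $|h_L| \leq |h_\pi|$.
By (P2) and the same argument, $|h_A| \leq |h_{\hat \pi}|$.

Since $h_L$ commutes with $e_A$, it is orthogonal to $h_A = [e_A,f_A]$. Then \eqref{eq:sum} gives
$|h_L / 2|^2 + |h_A / 2|^2 = |\lambda|^2$. With \eqref{eq:pyth} we find
\[
|\eta_\pi|^2 + |\eta_{\hat \pi}|^2 \leq 2 |\lambda|^2 - |h_L / 2|^2 - |h_A / 2|^2 = |\lambda|^2 .
\]
Combine this with \eqref{eq:two}.
\end{proof}

\begin{thm}\label{thm:strong}
Let $X_2$ be the $\HH (E_7)$-module from Theorem \ref{thm:min} with $\nu = 2$.
\begin{enumerate}[\textup{(}a\textup{)}]
\item For $G$ of type $E_7$, let $\pi = X_2$ and $\lambda = \omega_4$.
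\item For $G$ of type $E_8$, let $K = \{\alpha_1, \ldots, \alpha_7\}$. Let $\pi$ be any irreducible
quotient of $\ind_{\HH_K}^{\HH} X_2 (0)$, and let $\lambda = \omega_6$.
\end{enumerate}
In both cases $\pi$ corresponds to an irreducible unitary $G(F)$-representation with infinitesimal
character $q^\lambda$, and $2 \lambda$ is the neutral element for the orbit $A_4 + A_2$. This
representation lies in no microlocal Arthur packet.
\end{thm}
\begin{proof}
The weighted Dynkin diagram of $A_4 + A_2$ is $2 \omega_4$ in $E_7$ and $2 \omega_6$ in $E_8$
\cite[\S 8.4]{CoMc}. In both cases $|\lambda|^2 = 12$. The inner products of fundamental weights used
below are entries of the inverse Cartan matrices.

(a) By Theorems \ref{thm:min} and \ref{thm:BM}, $\pi$ is irreducible and unitary. The weight $\mu_*$ of
$\tau$ lies in the root lattice of $E_6$ and has squared length 6. The only dominant such vector is the
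fourth fundamental weight of $E_6$, which is $\omega_4 - 2 \omega_7$. So the central character of $X_2$
is $W \omega_4$.

The module $X_2 \cong X_{-2}$ contains both $\tau (2 \omega_7)$ and $\tau (-2 \omega_7)$. Hence
$\pm \mu$ are weights of $\pi$, where $\mu = \mu_* + 2 \omega_7$. Take $y = \omega_4 + 2 \omega_7$.
From $|\omega_4|^2 = 12$, $\ip{\omega_4}{\omega_7} = 3$ and $|\omega_7|^2 = 3/2$ we get
\[
\ip{\mu}{y} = 3 + 6 + 6 = 15 \qquad \text{and} \qquad |y|^2 = 30 .
\]
As $2 \cdot 15^2 > 12 \cdot 30$, Proposition \ref{prop:bound} shows that $\pi$ lies in no microlocal
Arthur packet.

(b) The induced module is unitary by Lemma \ref{lem:action}. So $\pi$ is a direct summand of it, and is
unitary. Put $I = \{\alpha_1, \ldots, \alpha_6\}$. The plane $R_I^\perp$ has an orthogonal basis
consisting of $\theta = \omega_8$ and the minuscule weight $\varpi$ of $E_7$. In this basis
\[
\omega_7 = \varpi + \tfrac32 \theta \qquad \text{and} \qquad \alpha_8 = -\varpi + \tfrac12 \theta .
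\]
Let $\Sigma$ be the set of $\eta \in R_I^\perp$ for which the $\HH_I$-module $\tau (\eta)$ embeds in
$\pi$. By Frobenius reciprocity $2 \varpi \in \Sigma$. The set $\Sigma$ is stable under two moves.
\begin{itemize}
\item If $\nu \varpi + u \theta \in \Sigma$ and $|\nu| \neq 3$, then
$-\nu \varpi + u \theta \in \Sigma$. Indeed, Frobenius reciprocity gives a nonzero map from the
irreducible $\HH_K$-module $X_\nu (u \theta)$ to $\pi$, and $X_\nu \cong X_{-\nu}$.
\item If $\eta \in \Sigma$ and $\ip{\eta}{\alpha_8} \neq \pm 1$, then $s_8 \eta \in \Sigma$. To see
this, consider $\iota = s_8 \cdot \alpha_8 - 1 \in \HH$. It commutes with $W_I$. By \eqref{eq:cross} it
satisfies $\iota \, \xi = s_8 (\xi) \, \iota$ for $\xi \in V$, and $\iota^2 = 1 - \alpha_8^2$. So it
maps a copy of $\tau (\eta)$ injectively onto a copy of $\tau (s_8 \eta)$.
\end{itemize}
The first move gives $-2 \varpi \in \Sigma$. Since $\ip{2 \varpi}{\alpha_8} = -3$, the second move
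takes $\pm 2 \varpi$ to $\pm (-\varpi + \frac32 \theta)$. The first move takes these to $\pm \omega_7$.
Therefore $\pm \mu$ are weights of $\pi$, where $\mu = \mu_* + \omega_7$.

This $\mu$ lies in the $E_8$ lattice and has squared length 12. The only dominant such vector is
$\omega_6$, so the central character of $\pi$ is $W \omega_6$. Take $y = \omega_4$. From
$\ip{\omega_4}{\omega_7} = 12$ and $|\omega_4|^2 = 30$ we get $\ip{\mu}{y} = 15$ and $|y|^2 = 30$. As
in part (a), Proposition \ref{prop:bound} shows that $\pi$ lies in no microlocal Arthur packet.
\end{proof}

\end{document}
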